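# EXACT SIGNATURES OF A GOLDSTONE HIGGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two effects have been proposed as signs of non-linear electroweak symmetry breaking: the decorrelation of triple gauge couplings from Higgs couplings, and a sizeable $g_5^Z$. We compute both for a Higgs boson arising from a compact symmetric coset $G/H$, exactly in $v/f$, for any embedding of the electroweak group and any charge-preserving vacuum. For cosets with at most one Hermitian factor, the four-derivative decorrelation is a single function determined by a class in $H^4(G/H)$. This gives two universal sum rules. For the cosets of confining gauge theories there is no decorrelation, and for three-point vertices this remains true at every order in derivatives. No invariant four-derivative operator contributes to $g_5^Z$, which is instead given in closed form by the anomaly. The sum rules and the result for $g_5^Z$ fail for non-symmetric cosets.

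## 1 Motivation

The scalar found at the LHC [1] could be elementary. It could also be a pseudo-Goldstone boson (GB) of a strong sector whose global symmetry $G$ breaks to $H$ at a scale $f$ [2]. These options are usually described by a linear and a chiral effective Lagrangian respectively. Comparing the two expansions, refs. [3,4] identified two signatures of non-linearity. One is the loss of the correlation that dimension-six operators impose between triple gauge couplings (TGC) and HVV couplings. The other is the presence of couplings, such as $g_5^Z$, that the linear expansion postpones to dimension eight.

The chiral Lagrangian permits these effects, but whether a Goldstone Higgs produces them is a separate question. Later work has established when a linear description exists [5] and at which dimension it generates a given amplitude [6], without using the symmetry $G$. Among the analyses that do use it, three are closest to ours. Alonso et al. [7] projected a set of trace operators onto the chiral basis for three cosets, with the vacuum along a doublet. They recovered the dimension-six weights and suggested that their functions might be universal. Liu, Low and Yin [8] derived relations exact in $v/f$ for a custodial Higgs fourplet with the Lagrangian of $SO(5)/SO(4)$ [9]. Both analyses stop at four derivatives. Hill and Hill [10] noted that an internal parity forbids Wess–Zumino–Witten vertices made only of $W$, $B$ and the doublet.

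In this paper both signatures are determined for general symmetric cosets. We do not assume custodial symmetry, and any neutral GB may take a vacuum expectation value (vev) or mix with the Higgs. For models based on confining gauge theories we also remove the truncation in derivatives.

## 2 The effective non-linear Lagrangian for a Goldstone Higgs

We use the CP-even bosonic basis of ref. [4], built from $\mathbf V_\mu=(D_\mu\mathbf U)\mathbf U^\dagger$, $\mathbf T=\mathbf U\sigma_3\mathbf U^\dagger$ and functions $\mathcal F_i(h)=1+2a_ih/v+\dots$. We write $C_i(h)=c_i\mathcal F_i(h)$, and a prime denotes $d/dh$. The terms with one electroweak field strength are

$$
\begin{aligned}
&ig'B_{\mu\nu}\big\{C_2\,{\rm Tr}(\mathbf T[\mathbf V^\mu,\mathbf V^\nu])+{\rm Tr}(\mathbf T\mathbf V^\mu)\,\partial^\nu C_4\big\}\\
&+ig\big\{C_3\,{\rm Tr}(W_{\mu\nu}[\mathbf V^\mu,\mathbf V^\nu])+{\rm Tr}(W_{\mu\nu}\mathbf V^\mu)\,\partial^\nu C_5\big\}\\
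&+ig\,{\rm Tr}(\mathbf TW_{\mu\nu})\big\{C_{13}\,{\rm Tr}(\mathbf T[\mathbf V^\mu,\mathbf V^\nu])+{\rm Tr}(\mathbf T\mathbf V^\mu)\,\partial^\nu C_{17}\big\}\\
&+g\,C_{14}\,\varepsilon^{\mu\nu\rho\lambda}\,{\rm Tr}(\mathbf T\mathbf V_\mu)\,{\rm Tr}(\mathbf V_\nu W_{\rho\lambda}).
\end{aligned}\tag{1}
$$

The last one gives $g_5^Z=g^2C_{14}(0)/\cos^2\theta_W$.

Let $A^{1,2,3}=gW^{1,2,3}$ and $A^Y=g'B$, with field strengths $F^a$. Define $e^{1,2}=A^{1,2}$, $e^3=A^3-A^Y$ and $e^h_\mu=\partial_\mu h$. In unitary gauge $\mathbf T=\sigma_3$ and $\mathbf V_\mu=\frac i2\sum_{b=1}^3\sigma_be^b_\mu$. The first three lines of eq. (1) are then the CP-even part of $\frac12\,\omega(a;b,c)F^a_{\mu\nu}e^{b\mu}e^{c\nu}$, with $a\in\{1,2,3,Y\}$, $b,c\in\{1,2,3,h\}$ and

$$
\begin{aligned}
\omega(Y;1,2)&=2C_2, & \omega(Y;3,h)&=-C_4',\\
\omega(1;2,3)=\omega(2;3,1)&=C_3, & \omega(1;1,h)=\omega(2;2,h)&=-\tfrac12C_5',\\
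\omega(3;1,2)&=C_3+2C_{13}, & \omega(3;3,h)&=-\tfrac12C_5'-C_{17}' .
\end{aligned}\tag{2}
$$

The terms with two field strengths are

$$-\tfrac14C_B(F^Y)^2-\tfrac14C_W\sum_{a=1}^3(F^a)^2+C_1F^YF^3+C_{12}(F^3)^2 .$$

The other electroweak operators of the basis have no field strength, and contain second derivatives only through $\mathcal D_\mu\mathbf V^\mu$ and $\Box h$.

**The coset.** Let $G$ and $H$ be compact and connected, with Lie algebras

$$\mathfrak g=\mathfrak h\oplus\mathfrak m,\qquad \mathfrak h=\mathfrak h_0\oplus\mathfrak k,\qquad [\mathfrak m,\mathfrak m]=\mathfrak h_0 .$$

Here $\mathfrak h_0\oplus\mathfrak m$ is semisimple, and $\mathfrak k$ is an unbroken spectator such as colour or $U(1)_X$. The grading $\mathcal R$ is the automorphism equal to $+1$ on $\mathfrak h$ and $-1$ on $\mathfrak m$. The electroweak generators $X_a=iT_a$ lie in $\mathfrak h$, with $[X_1,X_2]=-X_3$ and cyclic permutations.

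The GB field $\gamma(x)\in G$ enters through [11]

$$\mathcal A_\mu=\gamma^{-1}(\partial_\mu+A^a_\mu X_a)\gamma=E_\mu+J_\mu,\qquad E_\mu\in\mathfrak h,\quad J_\mu\in\mathfrak m .$$

We write $\hat F=\gamma^{-1}F\gamma=\hat F^++\hat F^-$ for the analogous splitting of the field strength. The two-derivative Lagrangian is $\frac12\langle J_\mu,J^\mu\rangle$, where $\langle\,,\rangle$ is a positive product invariant under $G$ and $\mathcal R$ that includes the decay constants.

The strong sector is taken to be $G$-invariant up to its anomaly. Explicit breaking enters through the gauging and through an arbitrary potential. Derivative operators with spurion insertions, which are of higher order in the chiral counting, are omitted. All statements concern tree-level coefficients. Loops of GBs and of Standard Model fields must be added separately.

**The Higgs direction.** The potential selects a curve $\gamma(h)$ that preserves electric charge. Nothing else is assumed about this curve. Define

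$$x_a=\gamma^{-1}X_a\gamma=u_a+t_a,\qquad u_a\in\mathfrak h,\quad t_a\in\mathfrak m .$$

Charge conservation means $x_3+x_Y\in\mathfrak h$, so that $t_Y=-t_3$. Multiplying $\gamma(h)$ by elements of $H$ on the right and by $e^{\alpha(h)X_3}$ on the left, we arrange that $n\equiv t_h\equiv\gamma^{-1}\gamma'$ lies in $\mathfrak m$ and is orthogonal to $t_1,t_2,t_3$. We normalize $h$ by $\langle n,n\rangle=1$. Then

$$\mathcal A=A^ax_a+n\,dh,\qquad J=e^bt_b,\qquad x_a'=[x_a,n].\tag{3}$$

The matrix $M(a,b)=\langle t_a,t_b\rangle$ has two independent entries, $w(h)=M(1,1)=M(2,2)$ and $z(h)=M(3,3)$. They give $m_W^2=g^2w$ and $m_Z^2=(g^2+g'^2)z$. At $h=0$,

$$v^2=4w,\qquad \rho=\frac wz,\qquad r_W=\frac{vw'}{2w},\qquad r_Z=\frac{vz'}{2z},$$

where $r_{W,Z}$ are the $hWW$ and $hZZ$ couplings in Standard Model units.

**Four-derivative operators.** The structure equations are

$$\hat F^-_{\mu\nu}=D_\mu J_\nu-D_\nu J_\mu,\qquad \hat F^+_{\mu\nu}=E_{\mu\nu}+[J_\mu,J_\nu].$$

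With integration by parts, they reduce every invariant operator to the classes $\hat F\hat F$, $\hat FJJ$, $J^4$, $(D\!\cdot\!J)JJ$ and $(D\!\cdot\!J)^2$. The only case needing comment is $J_i^\mu J_j^\nu D_{(\mu}J_{\nu)k}$, where $i,j,k$ label a basis of $\mathfrak m$. It is symmetric in $i,j$. Modulo the listed classes and $\partial_\mu(J^\mu_i\,J_j\!\cdot\!J_k)$, it is also antisymmetric in $j,k$, so it drops out.

The last three classes give only chiral operators without field strengths. The same is true of the tree-level exchange of the other GBs, since their source at two derivatives is $D\!\cdot\!J$. The class $\hat FJJ$ is described by the following lemma. Its first part uses a Casimir argument of Kostant and Panyushev [12].

**Lemma.** *Every $H$-equivariant linear map $\Lambda^2\mathfrak m\to\mathfrak g$ has the form $p\wedge q\mapsto Q[p,q]$, with $Q:\mathfrak h_0\to\mathfrak g$ equivariant. Moreover, $Q$ is a linear combination of maps of three types:*

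*(a) the projector onto a simple ideal of $\mathfrak h_0$;*

*(b) a map from the centre of $\mathfrak h_0$ to the centre of $\mathfrak h$;*

*(c) the map $(y,y)\mapsto(y,-y)$ on a factor of $G/H$ that is a group manifold.*

*Proof.* In this proof the product is minus the Killing form of $\mathfrak h_0\oplus\mathfrak m$. Let $y_\alpha$ be an orthonormal basis of $\mathfrak h_0$, and let $\mathcal C=-\sum_\alpha({\rm ad}\,y_\alpha)^2$.

For $p\in\mathfrak m$, the map ${\rm ad}\,p$ exchanges $\mathfrak h_0$ and $\mathfrak m$. Hence $\langle p,p\rangle=2\langle p,\mathcal Cp\rangle$, and $\mathcal C=\frac12$ on $\mathfrak m$. For nonzero $y\in\mathfrak h_0$,

$$\langle y,y\rangle-\langle y,\mathcal Cy\rangle=\|{\rm ad}\,y|_{\mathfrak m}\|^2>0 .$$

On $\mathfrak k$ we have $\mathcal C=0$. Thus $1$ is not an eigenvalue of $\mathcal C$ on $\mathfrak g$.

On $\Lambda^2\mathfrak m$,

$$\mathcal C(p\wedge q)=p\wedge q-2\sum_\alpha[y_\alpha,p]\wedge[y_\alpha,q].$$

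By the Jacobi identity, the product of the last sum with $r\wedge s$ is

$$\langle[p,r],[q,s]\rangle-\langle[p,s],[q,r]\rangle=\langle[p,q],[r,s]\rangle .$$

Therefore $\mathcal C=1$ on the kernel of the bracket $\Lambda^2\mathfrak m\to\mathfrak h_0$. An equivariant map to $\mathfrak g$ must annihilate this kernel, and so it factors through the bracket.

Now decompose $G/H$ into irreducible factors [13] and apply Schur's lemma. The centre of $\mathfrak h_0$ maps to invariant vectors, which gives type (b). A simple ideal maps to itself, which gives type (a), or onto the tangent space of its own factor. In the latter case the isotropy representation of that factor is the adjoint. Since $\langle y,[p,q]\rangle=\langle[y,p],q\rangle$ then fixes the bracket, the factor is a group manifold. ∎

The general $\hat FJJ$ operator without an $\varepsilon$ tensor is therefore $\frac12\langle\hat F^{\mu\nu},Q[J_\mu,J_\nu]\rangle$. By eq. (3),

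$$\omega(a;b,c)=\langle x_a,Q[t_b,t_c]\rangle .\tag{4}$$

Type (c) does not contribute to eq. (2). Indeed, write $x_a=(l_a,r_a)$ on the group factor, where $l_a$ and $r_a$ are conjugate $su(2)$ triples. Then $\omega(a;b,c)$ is totally antisymmetric in $t_a,t_b,t_c$. Each entry of eq. (2) is therefore zero or a multiple of

$$\langle l_1-r_1,[l_2-r_2,l_3-r_3]\rangle=\langle l_1,[l_2,l_3]\rangle-\langle r_1,[r_2,r_3]\rangle+\sum_{a=1}^3\big(\langle r_a,l_a\rangle-\langle l_a,r_a\rangle\big)=0 .$$

## 3 Phenomenology: signatures of a Goldstone Higgs

We treat the two categories of refs. [3,4] in turn.

### 1. Couplings that are correlated at dimension six

The linear operators $\mathcal O_B$ and $\mathcal O_W$ give $C_4=2C_2$, $C_5=-2C_3$ and $C_{13}=C_{17}=0$. Departures from this pattern are measured by

$$\lambda_1=C_4'-2C_2',\qquad \lambda_2=C_3'+\tfrac12C_5'+C_{17}',\qquad \lambda_3=C_3'+\tfrac12C_5'+2C_{13}'-C_{17}' .$$

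In the general chiral Lagrangian these three functions are independent.

**Theorem 1.** *Suppose that the centre of $\mathfrak h_0$ has dimension at most one, as it does for every irreducible coset. There is a $G$-invariant four-form $\Omega$ on $G/H$, linear in the four-derivative coefficients, such that for every curve $\gamma(h)$*

$$\lambda_1=\lambda_2=\lambda_3=\Omega(t_1,t_2,t_3,n).\tag{5}$$

*In particular, exactly in $v/f$,*

$$\boxed{\;C_4'-2C_2'=C_3'+\tfrac12C_5'+C_{17}',\qquad C_{13}'=C_{17}'\;}\tag{6}$$

*If $H^4(G/H,\mathbb R)=0$, all three $\lambda_i$ vanish.*

*Proof.* We may discard type (c), so that $Q$ takes values in $\mathfrak h$. Define

$$\Omega(p,q,r,s)=\langle[p,q],Q[r,s]\rangle+\langle[p,r],Q[s,q]\rangle+\langle[p,s],Q[q,r]\rangle .$$

This is $H$-invariant and antisymmetric in $q,r,s$. Only the component of $Q$ in $\mathfrak h_0$ enters. By the lemma and the hypothesis on the centre, that component is a symmetric map. Hence $\Omega(p,p,r,s)=0$, and $\Omega$ is a four-form.

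Let the label $[a,b]$ stand for the generator $[X_a,X_b]$. The $\mathfrak m$ part of $[x_b,x_c]$ is

$$[u_b,t_c]-[u_c,t_b]=t_{[b,c]} .\tag{7}$$

Differentiate eq. (4) using $t_b'=[u_b,n]$. Equivariance of $Q$ gives

$$\langle x_a,Q[[u_b,n],t_c]\rangle=\langle[x_a,u_b],Q[n,t_c]\rangle-\langle x_a,Q[n,[u_b,t_c]]\rangle .$$

Combining this with eq. (7), we find

$$\omega(a;b,c)'=\langle[x_a,n],Q[t_b,t_c]\rangle+\langle[x_a,u_b],Q[n,t_c]\rangle-\langle[x_a,u_c],Q[n,t_b]\rangle+\omega(a;[b,c],h).$$

Substituting $u_b=x_b-t_b$ and $u_c=x_c-t_c$ yields

$$\omega(a;b,c)'+\omega([a,b];c,h)-\omega([a,c];b,h)-\omega(a;[b,c],h)=\Omega(t_a,t_b,t_c,n).$$

By eq. (2), the left side equals $-\lambda_1$, $\lambda_2$ and $\lambda_3$ for $(a;b,c)=(Y;1,2)$, $(1;2,3)$ and $(3;1,2)$ respectively. Since $t_Y=-t_3$, eq. (5) follows.

Finally, by Cartan's theorem [13], the invariant forms on a compact symmetric space are isomorphic to its real cohomology. Thus $\Omega=0$ when $H^4=0$. ∎

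The group $H^4(G/H)$ is familiar from the classification of topological terms [14]. Here it controls ordinary parity-even couplings. Each Taylor coefficient of eq. (6) relates $h^kVVV$ to $h^kVV$ vertices, for $k\geq1$. At lowest order,

$$a_4c_4-2a_2c_2=a_3c_3+\tfrac12a_5c_5+a_{17}c_{17},\qquad a_{13}c_{13}=a_{17}c_{17}.$$

These relations do not follow from a linear realization: the dimension-eight operator $\Phi^\dagger\Phi\,\mathcal O_B$ has $\lambda_1\neq0=\lambda_2$.

For many cosets the TGC themselves determine the HVV couplings.

**Theorem 2.** *Let $G/H$ be irreducible with $\mathfrak h_0$ simple. There are two constants $q,s$, independent of the vacuum, such that*

$$
\begin{gathered}
C_3=2C_2=-\tfrac q2z,\qquad C_4'=-\tfrac q2z',\qquad C_5'=qw',\\
C_{13}=\tfrac q2(z-w),\qquad C_{17}'=\tfrac q2(z'-w'),\\
C_1=-2sz,\qquad C_{12}=s(z-w),\qquad C_B'=-4sz',\qquad C_W'=-4sw' .
\end{gathered}\tag{8}
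$$

*In particular,*

$$\boxed{\;a_4c_4=2r_Zc_2,\qquad a_5c_5=-2\rho\,r_Wc_3,\qquad c_{13}=(\rho-1)c_3,\qquad a_{17}c_{17}=(\rho\,r_W-r_Z)c_3\;}\tag{9}$$

*Proof.* By the lemma we may take $Q=q\,\mathbb 1$. Then $\omega=qK$, where $K(a;b,c)=\langle u_a,[t_b,t_c]\rangle$. Equation (7) gives

$$K(a;b,c)-K(b;a,c)=\langle t_{[a,b]},t_c\rangle .$$

For gauge indices this is solved by the usual Koszul combination of three permutations. For $c=h$ its right side vanishes, while $M(a,b)'=-K(a;b,h)-K(b;a,h)$. Therefore

$$
\begin{aligned}
2K(a;b,c)&=M([a,b],c)-M([a,c],b)-M([b,c],a),\\
2K(a;b,h)&=-M(a,b)' .
\end{aligned}\tag{10}
$$

Explicitly,

$$K(Y;1,2)=K(1;2,3)=-\tfrac z2,\qquad K(3;1,2)=\tfrac z2-w,$$

$$K(1;1,h)=-\tfrac{w'}2,\qquad K(3;3,h)=-K(Y;3,h)=-\tfrac{z'}2 .$$

Comparison with eq. (2) gives the first two lines of eq. (8).

By Schur's lemma, an $H$-invariant quadratic form on $\mathfrak g$ is a $G$-invariant form plus a multiple of $\langle\,,\rangle|_{\mathfrak m}$. The first piece only renormalizes the gauge kinetic terms. The second is

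$$s\langle\hat F^-,\hat F^-\rangle=s\big[w(F^1)^2+w(F^2)^2+z(F^3-F^Y)^2\big],$$

which gives the last line. Equation (9) is eq. (8) evaluated at $h=0$. ∎

The constants $q$ and $s$ are the analogues of $L_9$ and $L_{10}$ in QCD-like theories [15]. Theorem 2 covers $SU(N)/SO(N)$ and $SO(N+1)/SO(N)$ for $N\geq5$, as well as $SU(2N)/Sp(2N)$ and $SU(N)^2/SU(N)$. For $\rho=r_W=r_Z=1$, eq. (9) is the dimension-six correlation. In all these models, then, that correlation is only rescaled by measurable quantities.

Two examples show that Theorem 1 is sharp.

*The minimal coset.* For $SO(5)/SO(4)$ one has $w=z=\frac{f^2}4\sin^2\theta$, with $\theta'=1/f$. In terms of the generators $L_a,R_a$ of $SO(4)$,

$$u_a=\cos^2\tfrac\theta2\,L_a+\sin^2\tfrac\theta2\,R_a\quad(a=1,2,3),\qquad u_Y=\sin^2\tfrac\theta2\,L_3+\cos^2\tfrac\theta2\,R_3 .$$

The combination $L_3-R_3$ annihilates $t_{1,2}$, and $L_3+R_3$ annihilates $t_3$. Equation (10), which holds for any symmetric coset, then gives

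$$\langle L_3,[t_1,t_2]\rangle=\langle R_3,[t_1,t_2]\rangle=-\tfrac w2,\qquad \langle L_3,[t_3,n]\rangle=-\langle R_3,[t_3,n]\rangle=-\tfrac f4\sin\theta .$$

Take $Q=+1$ on $su(2)_L$ and $Q=-1$ on $su(2)_R$, which is the left-right odd operator of refs. [8,9]. Then

$$C_3=-2C_2=-\tfrac w2\cos\theta,\qquad C_5'=2C_4'=\tfrac f2\sin\theta,\qquad C_{13}=C_{17}'=0 .$$

All three $\lambda_i$ equal $\frac{3f}8\sin^3\theta$, which is proportional to the volume density of $S^4$.

As $\theta$ varies, this solution spans two directions in the space of $(C_2',C_3',C_4',C_5',C_{13}',C_{17}')$. The choice $Q=\mathbb 1$ adds a third. Any model with $w'\neq z'$, such as the triplet model below, adds a fourth. Hence eq. (6) exhausts the universal linear relations with constant coefficients among these six functions.

*A non-symmetric coset.* Now break $SO(5)\times U(1)_X$ to $SU(2)_L\times U(1)_R\times U(1)_X$, with $Y=T_{3R}+X$. The operator $\frac12X^{\mu\nu}\langle R_3,[J_\mu,J_\nu]\rangle$ becomes invariant, where $J$ denotes the doublet component. Along the same curve it gives $\lambda_1=-\frac f4\sin\theta\,(1-\cos\theta)$ and $\lambda_2=\lambda_3=0$, in violation of eq. (6).

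We next remove the truncation in derivatives. By a *hypercolour model* [16] we mean one with coset $SU(N)/SO(N)$ ($N\geq5$), $SU(2N)/Sp(2N)$ or $SU(N)^2/SU(N)$, containing a Higgs doublet and having the discrete symmetries of a vector-like gauge theory:

- Parity acts as $\mathcal R$ combined with space reflection.
- Charge conjugation reverses any unbroken $U(1)$ charge. In the third case it also acts as $E\to-E^T$, $J\to J^T$.
- In the first case, the unbroken group extends to $O(N)$.

We take $h$ to be a mass eigenstate.

**Theorem 3.** *In a hypercolour model, keep invariant operators with any number of derivatives, and consider the vertices without an $\varepsilon$ tensor. The $VV$ and $VVV$ vertices are affine functions of $(w,z)$, and the $hVV$ vertices are linear functions of $(w',z')$. The momentum-dependent coefficients are independent of the vacuum and of $n$.*

*If $\rho=1$ and $r_W=r_Z=r$, these vertices are exactly those of a gauge-invariant linear Lagrangian at most quadratic in the doublet $\Phi$, with every $hVV$ vertex multiplied by $r$.*

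*Proof.* These terms of the action form an $H$-invariant functional of $\mathcal A=E+J$, which is even in $J$ by parity. Only its quadratic and cubic parts are needed.

Invariants of matrices under $O(N)$, $Sp(2N)$ or $SU(N)$ are products of traces, with transposes allowed in the first two cases [17]. Transposition, or charge conjugation in the third case, reverses the order in a trace and gives a minus sign for each $E$. The cubic terms have an odd number of $E$'s, so only commutators survive. Spectator fields appear only in terms independent of $\gamma$. The group tensors that occur are therefore

$$\langle E,E\rangle,\qquad\langle J,J\rangle,\qquad\langle E,[E,E]\rangle,\qquad\langle E,[J,J]\rangle,$$

each with arbitrary derivatives acting on the separate fields.

Insert $\mathcal A=A^a(x_a+h[x_a,n])+n\,dh+O(h^2)$. The $VV$ vertices involve $M(a,b)$ and $\langle u_a,u_b\rangle=\langle X_a,X_b\rangle-M(a,b)$. The $VVV$ vertices involve $K(a;b,c)$ and

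$$\langle u_a,[u_b,u_c]\rangle=\langle X_a,[X_b,X_c]\rangle-K(a;b,c)-K(b;c,a)-K(c;a,b).$$

The $hVV$ vertices involve $K(a;b,h)$, either directly or through

$$\langle t_a',t_b\rangle=-K(a;b,h),\qquad\langle u_a',u_b\rangle=K(b;a,h).$$

Equation (10) now proves the first claim. The other GBs do not alter it. They are orthogonal to $t_a$ and $n$, so they mix with neither $V$ nor $h$ at any momentum, and cannot be exchanged in a tree-level three-point function.

For the second claim, set $\gamma=e^{\Phi}$, with the doublet $\Phi$ embedded in $\mathfrak m$. This field transforms linearly under the electroweak group, so the terms of order $\Phi^0$ and $\Phi^2$ form a gauge-invariant Lagrangian. Along its neutral direction $\varphi$ we have $w=z=\varphi^2/4+O(\varphi^4)$. By the first claim, the vertices of this truncated Lagrangian at $\varphi=v$ are obtained by setting $w=z=v^2/4$ and $w'=z'=v/2$. The full theory has the same $w$ and $z$, but $w'=z'=rv/2$. ∎

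### 2. Couplings that start at dimension eight

The coupling $g_5^Z$ could arise from invariant operators with an $\varepsilon$ tensor, or from the Wess–Zumino–Witten term. Let the left-handed fermions of the strong sector form a representation $R$ of $G$. The consistent anomaly under $\delta\mathcal A=dy+[\mathcal A,y]$ is

$$\delta\Gamma=\int\Theta(y,d\mathcal A,d\mathcal A)+O(\mathcal A^3),\qquad \Theta(iT,iT',iT'')=\frac1{48\pi^2}\,{\rm tr}_R\big(T\{T',T''\}\big).$$

Its overall sign depends on the convention for $\varepsilon^{0123}$. We assume that the GBs alone match the anomaly, so that $\Theta$ vanishes on $\mathfrak h$. Write $\gamma(h)=e^{\Pi}$ modulo $H$, with $\Pi\in\mathfrak m$, and let $\Sigma=e^{2\Pi}$.

**Theorem 4.** *For every coset of Section 2 and every charge-preserving vacuum, no invariant four-derivative operator contributes to $C_{14}$. At this order,*

$$\boxed{\;C_{14}(h)=\frac1{24\pi^2}\,{\rm tr}_R\Big[T_1^2\,\Sigma T_3\Sigma^\dagger-\tfrac12\{T_3,T_1\}\,\Sigma T_1\Sigma^\dagger\Big]\;}\tag{11}$$

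*In particular, $g_5^Z=0$ if $G$ is anomaly-free, or if only GBs of half-integer isospin have a vev.*

*Proof.* Keep $h$ constant and set $A^2=A^Y=0$. The last line of eq. (1) then gives the cubic vertex $-C_{14}\,A^3\wedge A^1\wedge dA^1$. We compute this vertex in the coset theory.

*Step 1: the general cubic term.* At constant $\gamma$, the action is a functional of $\mathcal A$ alone. Its four-derivative $\varepsilon$ terms are integrals of four-forms, and the quadratic one is a total derivative. The cubic one is $\int\tau(\mathcal A,\mathcal A,d\mathcal A)$, with $\tau$ invariant under $H$ and antisymmetric in its first two arguments. Under $\delta\mathcal A=dy$, with $y(x)\in\mathfrak h$, it changes by $-2\int\tau(y,d\mathcal A,d\mathcal A)$. This variation must equal the anomaly. One solution is

$$\Gamma_3=\int\Theta(J,E,2\,dE+dJ),\tag{12}$$

the cubic part of the Bardeen counterterm [18]. Indeed, its variation is $\int\Theta(y,dJ,2dE+dJ)$, and $\Theta(y,dE,dE)=0$.

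The difference of two solutions obeys $\tau(y,X,X)=0$ for all $y\in\mathfrak h$ and $X\in\mathfrak g$. It thus agrees with a totally antisymmetric tensor whenever one of its first two arguments lies in $\mathfrak h$. A totally antisymmetric tensor gives a total derivative. The remainder has the form $\int\tau(J,J,d\mathcal A)$, which by the lemma is $\int\langle d\mathcal A,\tilde Q[J,J]\rangle$. This includes the contribution of all invariant operators.

*Step 2: invariant operators do not contribute.* Their vertex is proportional to $\langle x_1,\tilde Q[t_1,t_3]\rangle$. For type (c) this vanishes by total antisymmetry. For type (b) it vanishes because $x_1$ is charged, and so has no component in the centre of $\mathfrak h$.

For type (a), the $\mathfrak h$ part of $[x_1,x_3]=x_2$ is $[t_1,t_3]=u_2-[u_1,u_3]$. Hence

$$\langle x_1,\tilde Q[t_1,t_3]\rangle=\langle u_1,\tilde Qu_2\rangle-\langle[\tilde Qu_1,u_1],u_3\rangle .$$

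The first term vanishes because it is the off-diagonal entry of a symmetric form invariant under rotations of $(u_1,u_2)$. The second vanishes because $[\tilde Qu_1,u_1]=\tilde Q[u_1,u_1]=0$.

*Step 3: $\Theta$ is odd under $\mathcal R$.* Its even part $\Theta_e$ is $G$-invariant and can be nonzero only on $\mathfrak h\times\mathfrak m\times\mathfrak m$. For $y,\tilde y\in\mathfrak h$ and $p,q\in\mathfrak m$, invariance under $p$ gives

$$\Theta_e(\tilde y,[y,p],q)=-\Theta_e(y,[\tilde y,p],q).$$

In particular $\Theta_e(y,[y,p],q)=0$. With the notation of the lemma, it follows that

$$\Theta_e(y,[y_\alpha,p],[y_\alpha,q])=-\Theta_e(y_\alpha,[y,p],[y_\alpha,q])=0 .$$

Invariance under $H$, together with $\mathcal C=\frac12$ on $\mathfrak m$, then gives $\Theta_e(\mathcal Cy,p,q)=\Theta_e(y,p,q)$. Since $1$ is not an eigenvalue of $\mathcal C$ on $\mathfrak h$, we conclude that $\Theta_e=0$.

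*Step 4: evaluation.* Insert $\mathcal A=A^1x_1+A^3x_3$ into eq. (12). By Step 3,

$$C_{14}=2\Theta(u_3,t_1,u_1)-2\Theta(t_3,u_1,u_1)=\Theta(\mathcal Rx_3,x_1,x_1)-\Theta(x_3,x_1,\mathcal Rx_1).$$

Conjugation by $\gamma$ sends $x_a$ to $X_a$ and $\mathcal Rx_a$ to $\Sigma X_a\Sigma^{-1}$. This proves eq. (11).

The last statement follows from the parity argument of ref. [10]. If $\Pi$ has only half-integer isospin components, then $\mathcal R$ composed with the element $-1$ of $SU(2)_L$ fixes $\Pi$ and all the $X_a$. It reverses the sign of $\Theta$, so $C_{14}=-C_{14}$. ∎

Equation (11) need not vanish. Take $SU(5)/SO(5)$ with $R$ equal to $N$ copies of $\mathbf 5=\mathbf 2_{1/2}+\mathbf 2_{-1/2}+\mathbf 1_0$. Then $\{T_3,T_1\}=0$ and $T_1^2=\frac14{\rm diag}(1,1,1,1,0)$, so that

$$C_{14}=-\frac N{96\pi^2}\,(\Sigma T_3\Sigma^\dagger)_{55}.$$

Use a real basis in which $3,4,5$ label the neutral states and $T_3=\frac12\sigma_2$ on the $(3,4)$ block. Let $\Sigma=e^{iS}$, where $S$ is real symmetric with a doublet vev $S_{45}=\alpha$ and a triplet vev $S_{34}=\beta$. Since $S^3=\zeta^2S$ with $\zeta^2=\alpha^2+\beta^2$, we obtain

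$$C_{14}=-\frac N{96\pi^2}\,{\rm Im}(\Sigma_{53}\Sigma_{54}^*)=-\frac N{96\pi^2}\,\frac{\alpha^2\beta\,\sin\zeta\,(1-\cos\zeta)}{\zeta^3}.$$

For $|\beta|\ll|\alpha|\ll1$ one has $\xi\equiv v^2/f^2\simeq\alpha^2/4$ and $1-\rho\simeq2\beta^2/\alpha^2$. This gives a prediction with no unknown low-energy constant:

$$|g_5^Z|\simeq\frac{g^2N}{24\pi^2\cos^2\theta_W}\;\xi^{3/2}\sqrt{\frac{1-\rho}2}\,.$$

It is about $10^{-5}$ for $N=6$, $\xi=0.1$ and $1-\rho=10^{-3}$.

The symmetry of the coset is again essential. For $U(3)/U(2)$, the GB field is a unit vector $\phi\in\mathbb C^3$, and $Y={\rm diag}(\frac12,\frac12,0)$. Consider the invariant operator

$$\varepsilon^{\mu\nu\rho\lambda}\,(i\phi^\dagger D_\mu\phi)\,{\rm Re}(\phi^\dagger F_{\rho\lambda}D_\nu\phi).$$

At $\phi=(0,\sin\theta,\cos\theta)^T$, its two factors are $\frac12\sin^2\theta\,e^3_\mu$ and $-\frac14\sin^2\theta\,\big(\sum_{a=1}^3F^a_{\rho\lambda}e^a_\nu-F^Y_{\rho\lambda}e^3_\nu\big)$. It therefore gives $C_{14}=\frac14\sin^4\theta$ times a free coefficient, with only a doublet vev.

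Within the approximations of Section 2, the two signatures thus distinguish between classes of strong sectors. A violation of eq. (9) excludes every irreducible symmetric coset with simple $\mathfrak h_0$. A violation of eq. (6) excludes every irreducible symmetric coset. A nonzero $g_5^Z$ requires either a non-symmetric coset, or an anomaly together with a vev of integer isospin.
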